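\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\AT}{AT}

\begin{document}

\title{5-choosability of $K_6$-free graphs with 4 crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords:} List colouring; Crossing number; Alon--Tarsi number

\begin{abstract}
We prove that a graph with at most four crossings is $5$-choosable unless it contains $K_6$. This answers a question of Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski, and four is best possible. More generally, a $K_6$-free graph has Alon--Tarsi number at most $5$ if deleting four edges makes it planar, or if deleting one edge makes it projective-planar.
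\end{abstract}

\section{Introduction}

Let $\cro(G)$ be the least number of crossings with which a graph $G$ can be drawn in the plane. The graph $K_6$ has crossing number $3$, and when there are few crossings it is the only obstruction to $5$-colouring. Oporowski and Zhao~\cite{OZ} proved that $G$ is $5$-colourable if $\cro(G)\le 3$ and $G$ is \emph{$K_6$-free}, that is, has no $K_6$ subgraph. Erman et al.~\cite{EHLP} raised the bound to $4$, and found a $K_6$-free $6$-chromatic graph with crossing number $5$. They also showed that a $K_6$-free graph is $5$-colourable if deleting three edges makes it planar. The case of two edges goes back to Kainen~\cite{Kai}.

A graph is \emph{$k$-choosable} if it can be properly coloured from any lists of $k$ colours given to its vertices, and $\ch(G)$ denotes the least such $k$. Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{Tho}. Campos and Havet~\cite{CH}, and independently Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS}, extended this to graphs with two crossings. The paper~\cite{CH} also covers planar graphs plus one edge. Any number of crossings can be allowed if they are far apart~\cite{DLM,PT}, and $K_6$-free projective-planar graphs are $5$-choosable~\cite{BMS}. Problem~1 of~\cite{DLS} asks whether every $K_6$-free graph with at most four crossings is $5$-choosable.

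We answer this question using the graph polynomial $P_G=\prod_{uv\in E(G)}(u-v)$, defined up to sign, in which the vertices serve as variables. The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that some monomial with all exponents below $k$ has a non-zero coefficient in $P_G$. It is an upper bound on $\ch(G)$~\cite{AT}, and on its on-line version~\cite{Sch}. Zhu~\cite{Zhu} proved that $\AT(G)\le5$ for planar $G$.

\begin{theorem}\label{main}
Let $G$ be a $K_6$-free simple graph. If $G$ can be made planar by deleting at most four edges, or projective-planar by deleting at most one edge, then $\ch(G)\le\AT(G)\le 5$.
\end{theorem}

Each crossing disappears when one of its edges is deleted, and $K_6$ remains non-planar after any two edges are deleted. So both theorems of~\cite{CH} are extended as follows.

\begin{corollary}
A graph with at most four crossings is $5$-choosable if and only if it is $K_6$-free. Every planar graph plus two edges is $5$-choosable.
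\end{corollary}

None of these numbers can be increased, even for ordinary colouring. In the plane this is shown by $K_6$ and by the example of~\cite{EHLP}. For the projective plane, take the Moser spindle, which is the cycle $c_0c_1\cdots c_6$ with the chords $c_0c_2$, $c_1c_3$, $c_0c_5$, $c_4c_6$, and join it completely to an edge $pq$. The result is $K_6$-free and $6$-chromatic. Embed the $K_6$ on $\{p,q,c_0,\dots,c_3\}$ with faces $c_0c_3p$ and $c_0c_3q$, subdivide $c_3c_0$ by $c_4,c_5,c_6$, and join these vertices to $p$ and $q$. Only $c_0c_5$ and $c_4c_6$ are missing.

Our proof follows the classical argument for five colours, as in~\cite{Kai}: delete a vertex of degree $5$ and identify two of its neighbours. This step is not available for lists, but it is for the polynomial. Identifications of this kind appear in~\cite{Adj}, whose Lemma~5 rests on the same identities as our Lemma~\ref{ident}, and we claim no novelty for that device. The main work is to control the parallel edges and the copies of $K_6$ that an identification creates. The proof uses neither the Four Colour Theorem nor Thomassen's theorem.

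\section{Reductions for the graph polynomial}

From now on graphs may have parallel edges but no loops, and degrees count edges. A vertex of degree $5$ is \emph{small}. We write $K_r^-$ for $K_r$ minus an edge.

We compute in the ring $\mathbb F_5[V(G)]/(v^5: v\in V(G))$. The graph $G$ is \emph{bad} if $P_G=0$ in this ring, and \emph{good} otherwise. Good graphs have Alon--Tarsi number at most $5$, and adding edges to a bad graph leaves it bad. A bad graph is \emph{critical} if all its proper induced subgraphs are good.

The second part of our first lemma is standard; compare~\cite{HKS}. It shows in particular that critical graphs have minimum degree at least $5$.

\begin{lemma}\label{root}
Let $G$ be bad, and let $\emptyset\ne X\subsetneq V(G)$ be such that $G-X$ is good. Then the graph $G^*$ obtained by merging $V(G)\setminus X$ into one vertex $r$ and deleting loops is bad. Moreover, $X$ is none of the following:
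\begin{itemize}
\item[(i)] a vertex of degree at most $4$;
\item[(ii)] two small vertices joined by $2$, $3$ or $4$ edges;
\item[(iii)] four small vertices inducing a $4$-cycle or $K_4^-$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $P_G=P_{G-X}Q$, and obtain $Q_0$ from $Q$ by setting the variables outside $X$ to zero. The part of $P_G$ of highest degree in $X$ is $P_{G-X}Q_0$. The two factors have no common variable, so $Q_0=0$. The substitution $x\mapsto x-r$ for $x\in X$ sends $Q_0$ to $P_{G^*}$ and $x^5$ to $x^5-r^5$. Hence $G^*$ is bad.

In each listed case $Q_0\neq0$. This is clear in (i). If $a$ and $b$ are joined by $m$ edges as in (ii), then $a^4b^{6-m}$ has coefficient $\pm m$. For a $4$-cycle $abcd$, the monomial $a^4b^4c^4d^4$ has coefficient $\pm2$. If there is a chord $ac$, then $a^4b^4c^3d^4$ has coefficient $\pm1$.
\end{proof}

Let $h_j$ denote the sum of all monomials of degree $j$ in its arguments. Then
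\begin{equation}\label{ids}
(u-w)h_4(u,w)=0,\qquad (u-z)h_3(u,w,z)=h_4(u,w)-h_4(z,w).
\end{equation}
By the first identity, $h_4(u,w)P=h_4(u,w)P|_{u=w}$ for every $P$, and the coefficient of $u^4$ here is $P|_{u=w}$. Thus
\begin{equation}\label{subst}
h_4(u,w)P=0\quad\Longrightarrow\quad P|_{u=w}=0.
\end{equation}
When vertices are identified, all the resulting parallel edges are kept.

\begin{lemma}\label{ident}
Let $v$ be a small vertex of a bad graph $G$, and let $uzw$ be a path on neighbours of $v$, with $u$ and $w$ non-adjacent. Delete $v$ and one edge $uz$, and identify $u$ with $w$. The resulting graph is bad.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_5$ be the neighbours of $v$, with multiplicity, and work modulo the annihilator of $P_{G-v}$. Since $P_G=0$, we have $\prod_i(T-u_i)=T^5$, where $T$ is an indeterminate. So $(T-u)(T-w)(T-z)$ divides $T^5$. The coefficient of $T^2$ in the remainder of this division is $h_3(u,w,z)$. Hence $h_3(u,w,z)P_{G-v}=0$ in the original ring.

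Write $P_{G-v}=(u-z)P$. As $z-w$ divides $P$, the identities~\eqref{ids} give $h_4(u,w)P=0$. Now apply~\eqref{subst}.
\end{proof}

Let $a$ and $b$ be small vertices joined by exactly one edge. Let $A$ and $B$ be the multisets of their four other neighbours, and set $s(a,b)=|A\setminus B|=|B\setminus A|$.

\begin{lemma}\label{pair}
If $G$ is bad and $p\in A\setminus B$, then adding to $G-\{a,b\}$ the $s(a,b)$ edges from $p$ to $B\setminus A$ gives a bad graph.
\end{lemma}
\begin{proof}
Work modulo the annihilator of $P_{G-\{a,b\}}$. Put $\alpha(T)=\prod_{x\in A}(T-x)=T^4+\alpha_1T^3+\cdots$, and define $\beta(T)$ from $B$ in the same way. The coefficient of $b^4$ in $(a-b)\alpha(a)\beta(b)$ vanishes modulo $a^5$, so $(T-\beta_1)\alpha(T)=T^5$. In particular $\alpha_1=\beta_1$. Symmetrically $(T-\alpha_1)\beta(T)=T^5$. Monic factors can be cancelled, so $\alpha=\beta$, and then $\prod_{x\in A\setminus B}(T-x)=\prod_{x\in B\setminus A}(T-x)$. Setting $T=p$ gives the result.
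\end{proof}

\begin{lemma}\label{clique}
Let $K$ be a clique of size $5$ in a bad graph $G$, and let $u\notin K$ be non-adjacent to $k\in K$. Delete one edge from $u$ to each of its neighbours in $K$, and identify $u$ with $k$. The resulting graph is bad.
\end{lemma}
\begin{proof}
By adding edges we may assume that $u$ is adjacent to all of $K-k$. Let $\Pi$ be the polynomial of the complete graph on $K$. The product of $\Pi$ with an elementary symmetric polynomial in $K$ of positive degree is alternating and has degree more than $10$. Each of its monomials has five distinct exponents, so one exponent is at least $5$. Therefore $\Pi\prod_{x\in K}(T-x)=\Pi T^5=\Pi\,(T-k)h_4(T,k)$. Cancel $T-k$, set $T=u$, and apply~\eqref{subst}.
\end{proof}

\section{Planar graphs plus four edges}

\subsection{Preliminaries}

A \emph{near-embedding} of $G$ consists of a set $F$ of \emph{extra} edges and an embedding of $G\setminus F$ in the sphere ($g=0$) or the projective plane ($g=1$). Every subgraph $H$ inherits a near-embedding, and we denote its embedded part by $H_0$. An embedded graph is \emph{cellular} if all its faces are open discs. Equivalently, it is connected and, if $g=1$, it has a non-contractible cycle.

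A \emph{disc} is a face $\Delta$ of a subgraph of $G_0$ which is an open disc and whose boundary walk has length $\ell(\Delta)\ge2$. It is a \emph{digon} if $\ell(\Delta)=2$. A digon is either bounded by a $2$-cycle or is the complement of a single edge in the sphere. Discs are open, so they do not contain their boundary vertices. We let $\omega(\Delta)$ be the number of ends of extra edges in $\Delta$, and $\varphi(\Delta)$ the number of extra edges that \emph{meet} $\Delta$, that is, have an end in it.

The \emph{cost} of the near-embedding is $3g+|F|+d$, where $d$ is the number of faces of $G_0$ that are digons. Put $\rho(H)=3|V(H)|-|E(H)|$. If $3g+|F|\le4$ and $H_0$ is cellular, then Euler's formula gives
\begin{equation}\label{euler}
\sum_{\Delta\text{ face of }H_0}(\ell(\Delta)-3)+|F\setminus E(H)|\le\rho(H)-2 .
\end{equation}

\begin{lemma}\label{hered}
Suppose that $3g+|F|\le4$ and that no embedded edge is parallel to four extra edges. Suppose also that, for every $d$, any $d$ disjoint digons bounded by $2$-cycles together contain at least $2d-1$ ends of extra edges. Then every induced subgraph $H$ has cost at most $4$.
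\end{lemma}
\begin{proof}
An extra edge that meets a face of $H_0$ is not in $H$. So if $H_0$ has $d$ digon faces bounded by $2$-cycles, then $H$ omits at least $d$ extra edges. If $H_0$ is a single edge in the sphere, then $H$ has one face and at most three extra edges.
\end{proof}

\subsection{Main theorem}

A bad simple graph has a critical induced subgraph. This subgraph has at least six vertices, so none of its faces is a digon. Theorem~\ref{main} therefore follows from the next statement.

\begin{theorem}\label{crit}
Every critical graph that has a near-embedding of cost at most $4$ contains $K_6$.
\end{theorem}

\begin{proof}
Let $G$ be a counter-example with the least number $n$ of vertices. If a face is a digon bounded by a $2$-cycle, we can make one of its edges extra without raising the cost. A digon face of the other kind would make the cost $|E(G)|\ge5$. So $G$ has a near-embedding of cost at most $4$ with no digon face. We call such a near-embedding \emph{clean}.

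By Euler's formula $\rho(G)\ge2$. We may thus choose $G$, among the counter-examples on $n$ vertices, with the most edges. Since $\sum_v(6-d(v))=2\rho(G)$, there are at least four small vertices. Five parallel edges form a bad graph, so by Lemma~\ref{root} no two small vertices are joined by parallel edges. It follows that $n\ge6$. Otherwise $G$ would consist of four small vertices, each sending at least two edges to a fifth, and $\rho(G)\le1$.

Claims~\ref{disc} to~\ref{smallpair} hold for every clean near-embedding of $G$.

\begin{claim}\label{disc}
Every disc $\Delta$ containing a vertex satisfies $\ell(\Delta)+\varphi(\Delta)\ge5$.
\end{claim}
\begin{proof}
Take a counter-example $\Delta$ whose vertex set $X$ is minimal. Then $\varphi(\Delta)\le2$. Collapsing the complement of $\Delta$ to a point $r$ gives a near-embedding in the sphere of the bad graph $G^*$ of Lemma~\ref{root}, with $\varphi(\Delta)$ extra edges. Let $H$ be a critical induced subgraph of $G^*$. It contains $r$ and has fewer than $n$ vertices.

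A digon face of $H_0$ either runs along a collapsed edge of the boundary walk of $\Delta$, or is a digon of $G$. There are at most $\ell(\Delta)$ faces of the first kind. A face of the second kind contains a vertex of $G$, since the near-embedding of $G$ is clean. By the minimality of $X$ it is met by three extra edges, which is impossible.

So $H$ has cost at most $\ell(\Delta)+\varphi(\Delta)\le4$, and contains $K_6$. But $H$ is a planar graph plus at most two edges, a contradiction.
\end{proof}

In particular, every digon is met by at least three extra edges. So there are no three disjoint digons, and there is no digon at all if $g=1$. Together with~\eqref{euler}, the claim also yields the following.
\begin{itemize}
\item[$(\ast)$] If $H$ is an induced subgraph with $H_0$ cellular, $\rho(H)\le3$ and $|F\setminus E(H)|\le2$, then $H=G$.
\end{itemize}
Indeed, no face of $H_0$ is a digon, so a face containing a vertex would make the left side of~\eqref{euler} at least $2$.

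\medskip
We first study the configurations from which an identification could produce $K_6$. In the next two claims, $K$ is a clique of size $5$, and $u\notin K$ has at least three neighbours in $K$. We set $N=G[K\cup\{u\}]$ and $X=V(G)\setminus V(N)$, and we assume that $N_0$ is cellular. For a non-neighbour $k\in K$ of $u$, let $G_k$ be the bad graph of Lemma~\ref{clique}. Its merged vertex is still called $k$.

\begin{claim}\label{surgery}
If $X$ is non-empty and lies in a single face $D$ of $N_0$, then some $G_k$ contains $K_6$.
\end{claim}
\begin{proof}
Write $\ell=\ell(D)$ and $\varphi=\varphi(D)$. The other faces of $N_0$ have length at least $3$, so~\eqref{euler} and Claim~\ref{disc} give $5\le\ell+\varphi\le\rho(N)+1\le6$. Hence $N$ has $13$ or $14$ edges, and $\ell+\varphi=5$ if it has $14$. The graph $G_k[K]$ is $K_5$, with one additional parallel edge if $N$ has a double edge.

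Let $W$ be the boundary walk of $D$. We show that $W$ has at least $\ell-1$ distinct vertices. It is not of the form $abab$, since $N_0$ would then have only two vertices. So if the assertion fails, then either $W=ababc$ with $ab$ double, or $\ell=6$. In both cases $\varphi=0$ and $u$ has two non-neighbours in $K$. These two vertices and $u$ lie on $W$, because they have degree at least $5$ in $G$. This excludes $ababc$. If $\ell=6$, then $N$ is simple and $W$ contains only one neighbour of $u$, so $u$ is a leaf of $N_0$. Then the simple connected graph $N_0-u$ on five vertices has a face of length $4$ not bounded by a cycle, which is impossible.

Choose $k$ off $W$ if possible, and let $W'$ be the image of $W$ in $G_k$. It has at least $\ell-2$ distinct vertices. If $\ell=4$, then $u$ and $k$ can both be on $W$ only when $N=K_6^-$, and then $W$ is a cycle. Hence $W'$ is not of the form $abab$. Moreover, if $W'$ is of the form $ab$ or $abac$, then $N$ has $14$ edges, and its double edge, if any, lies on $W$. For $abac$ we choose the names so that this edge is $ac$.

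With $K=\{a,b,c,d,e\}$, the table lists all possibilities for $W'$ up to symmetry. For each it gives an embedded graph $B$ with a disc face bounded by $W'$. The number of non-adjacent pairs of vertices of $B$ is denoted by $\mu$.
\begin{center}\small
\begin{tabular}{l|l|c}
$W'$ & $B$ & $3g+\mu$\\ \hline
$abc$ & $K_5$ minus $ae$ & 1\\
$abcd$ & the wheel with rim $abcd$ and hub $e$ & 2\\
$abcde$ & this cycle with two chords & 3\\
$abacd$ & $K_4$ on $a,c,d,e$, and a pendant edge $ab$ & 3\\
$abacde$ & the cycle $acde$ with a chord, and a pendant edge $ab$ & 4\\
$abcade$ & the triangles $abc$ and $ade$ & 4\\
$abacad$, $abacdc$ & the tree traced by $W'$ & 3\\ \hline
$ababc$ & projective, see below & 3\\
$ababcd$, $abacbd$, $abcabd$ & projective, see below & 4\\ \hline
$ab$ & $K_5$ minus $de$, with $ab$ doubled & 1\\
$abac$ & $K_4$ on $a,c,d,e$ with $ac$ doubled, and a pendant edge $ab$ & 3
\end{tabular}
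\end{center}
The first and last groups are embedded in the sphere. For the middle group, start with a non-contractible $2$-cycle in the projective plane, whose face is bounded by $abab$. Insert the other vertices of $W'$ one at a time, joining each to the two ends of an edge of the current boundary.

Delete from $G_k$ the vertices of $K$ that are not in $B$. The graph stays bad by Lemma~\ref{root}(i) and (ii). Indeed, if $\ell=6$, such a vertex has degree $4$. If $W'=ababc$, at most one edge besides those of $K_5$ is incident with $d$ or $e$.

Now draw the contents of $D$ in the face of $B$ bounded by $W'$, and let all the edges not yet drawn be extra. We obtain a near-embedding of a bad graph $G'$, possibly with an added parallel edge. Its extra edges are the $\mu$ edges missing from $B$, at most $\varphi$ edges with an end in $X$, and, in the first two groups, possibly the parallel edge of $G_k[K]$. In these groups $3g+\mu\le\ell-2$, and in the last group $\varphi=5-\ell$. So the new near-embedding satisfies $3g+|F|\le4$.

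We check the other hypotheses of Lemma~\ref{hered}. If there are four extra edges, one of them is missing from $B$ and is parallel to no embedded edge. Let $\Delta$ be a digon of $G'$ bounded by a $2$-cycle $C$. If $C\subseteq B$, we are in the last group, and each side of $C$ contains at least two ends of extra edges. Otherwise $C$ has at most one vertex in $B$, and there are three cases.
\begin{itemize}
\item $\Delta$ contains no vertex of $B$. Then it lies in $D$ and reaches at most one corner of $D$. So it is a digon of $G$, and $\omega(\Delta)\ge3$.
\item $C$ separates two vertices of $B$. This does not happen in the middle group, where $B$ is $2$-connected. So $B$ has at least four vertices, at least two missing edges of $B$ join the two sides, and $\omega(\Delta)\ge2$.
\item $\Delta$ contains every vertex of $B$ not on $C$. Then we are in the sphere, and $\omega(\Delta)\ge1$ because $\mu\ge1$. No two digons of this kind are disjoint.
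\end{itemize}
Hence a critical induced subgraph of $G'$ has cost at most $4$. By the minimality of $n$ it contains $K_6$, and so does $G_k$.
\end{proof}

\begin{claim}\label{shape}
Suppose that $G_k$ contains $K_6$. Suppose also that, once $V(N)$ is merged into one vertex, at most two pairs of distinct vertices are joined by extra edges. Then $X$ is a clique of size $j$ with $1\le j\le4$, it is completely joined to a set $Y\subseteq K-k$ of size $5-j$, and each of its vertices is adjacent to $u$ or $k$. These adjacencies alone give $\rho(G)\le\rho(N)-j(5-j)/2$.
\end{claim}
\begin{proof}
The $K_6$ contains $k$, so its vertex set is $J\cup Y\cup\{k\}$ with $\emptyset\ne J\subseteq X$ and $Y\subseteq K-k$. Let $j=|J|$. As $N_0$ is cellular, contracting it to a point makes $G_0$ planar. If $j=5$, then $K_6$ would be a planar graph plus two edges. So $j\le4$.

Let $H=G[V(N)\cup J]$. Counting the edges of the $K_6$ with an end in $J$ gives $\rho(H)\le\rho(N)-j(5-j)/2$. The same count shows that $H$ has a simple spanning subgraph with $\rho\le3$. So $H$ has at least $3-3g$ extra edges, and omits at most one. Since $K_6$ is $5$-edge-connected, $H_0$ is connected, and hence cellular. By $(\ast)$, $H=G$.
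\end{proof}

\begin{claim}\label{noK6-}
$G$ does not contain $K_6^-$.
\end{claim}
\begin{proof}
Suppose that $u\notin K$ is adjacent to every vertex of a $5$-clique $K$ except $k$, and define $N$ and $X$ as above. If $g=1$, then $N_0$ is connected and non-planar. If $g=0$, then $N$ has at least two extra edges. It could be disconnected by four extra edges only if they isolated $u$ or $k$, leaving $K_5$ in the sphere. So in both cases $N_0$ is cellular and $|F\setminus E(N)|\le2$. In particular no face of $N_0$ is a digon.

If $X=\emptyset$, then $G$ has at most $16$ edges. So it is $K_6^-$ with one parallel edge at $u$ and one at $k$. Then $u$, $k$ and two other small vertices induce $K_4^-$, contrary to Lemma~\ref{root}.

So $X\ne\emptyset$. By~\eqref{euler} and Claim~\ref{disc}, $N=K_6^-$, and $X$ lies either in one face of $N_0$, or in two triangular faces whose interiors are joined by both edges of $F\setminus E(N)$. In the first case $G_k$ contains $K_6$ by Claim~\ref{surgery}.

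In the second case, $u$ and $k$ have degree at least $5$, so $u$ is on one triangle and $k$ is on the other. The images of both triangles in $G_k$ thus contain $k$. If these images differ, they are faces of some wheel on $K$ with hub $k$. If they coincide, delete the other two vertices of $K$, which have degree $4$, and use the two sides of the triangle. Either way we can redraw the contents of both faces. We obtain a bad graph which is a simple plane graph plus at most four edges, not all parallel. By Lemma~\ref{hered} and minimality, $G_k$ again contains $K_6$.

Apply Claim~\ref{shape}. Since $\rho(N)=4$ and $\rho(G)\ge2$, we have $j\in\{1,4\}$, $\rho(G)=2$, and $G$ has no edges besides those counted. If $j=1$, then $G$ contains $K_6$. If $j=4$, then $G_0$ is a simple triangulation, separated by the three vertices of $Y\cup\{u,k\}$. But a minimal separating set of a simple triangulation induces a subgraph of minimum degree at least $2$, whereas $u$ and $k$ are not adjacent.
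\end{proof}

\begin{claim}\label{create}
Let $K$ be a $5$-clique, and let $uvw$ be a path in $G_0-K$ with $u$ and $w$ non-adjacent. If every vertex of $K$ is adjacent to $u$ or $w$, then one of $u,w$ is joined by extra edges to three distinct vertices of $K$.
\end{claim}
\begin{proof}
By Claim~\ref{noK6-} and symmetry, $u$ has exactly three neighbours in $K$, and $w$ is adjacent to the other two vertices $k,k'$ of $K$. Suppose for a contradiction that some edge from $u$ to $K$ is embedded. Define $N$ and $X$ as before.

We check that $N_0$ is cellular. Only $u$, $k$ or $k'$ could be cut off from the rest of $N$ by four edges, and $u$ is not. If the four edges of $N$ at $k$, or at $k'$, were extra, then contracting $uvw$ would give $K_5$ in the sphere. So $N_0$ is connected. If $g=1$ and $N_0$ has no non-contractible cycle, then the only extra edge is in $K$, and the simple graph underlying $N_0$ is a plane triangulation. The embedded path $uvwk$ then puts the non-adjacent vertices $u$ and $k$ on one of its faces, which is impossible.

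Let $D$ be the face of $N_0$ containing $v$ and $w$. Contracting $uvw$ gives a near-embedded $K_6$, whose embedded part is cellular. Since $\rho(K_6)=3$, inequality~\eqref{euler} shows that each of its faces satisfies $\ell+\varphi\le4$. Every face of $N_0$ other than $D$ is one of these faces, or is cut from one by chords. By Claim~\ref{disc} it contains no vertex. So $X\subseteq D$, and by Claim~\ref{surgery} we may assume that $G_k$ contains $K_6$.

The same inequality shows that $F\setminus E(N)$ has at most one edge other than $wk$ and $wk'$. Hence Claim~\ref{shape} applies. We have $j\ne1$ by Claim~\ref{noK6-}.

If $j\in\{2,3\}$, then $N$ has $13$ edges and $G$ has no edges besides those counted. The vertex $u$ needs two neighbours in $X$, and $k$ needs one. So $j=3$, and $X\cup\{u\}$ is a set of small vertices inducing $K_4^-$, a contradiction.

So $j=4$; write $Y=\{y\}$. The adjacencies in $N$ and those of Claim~\ref{shape} give a simple spanning subgraph $H$ with $10$ vertices and $27$ edges. We may choose it to contain the embedded edge $uv$ and an embedded edge from $u$ to $K$. At most one edge of $G$ is not in $H$.

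If $y\ne k'$, this edge is $wk'$. Both $u$ and $k$ are adjacent to $y$. By Claim~\ref{noK6-} applied to the clique $X\cup\{y\}$, each of them has exactly two neighbours in $X$. So $(X-w)\cup\{u\}$ is a set of small vertices inducing $K_4^-$, a contradiction.

If $y=k'$, then $H$ has no edge between a neighbour of $u$ in $X$ and a neighbour of $u$ in $K$. So two corners of $H_0$ at $u$ lie in non-triangular faces. But $H_0$ is simple and has at least $23+3g$ edges. By Euler's formula its faces are triangles, except for at most one bounded by a $4$-cycle. This is a contradiction.
\end{proof}

\begin{claim}\label{smallpair}
Suppose that $g=0$, and let $a$ and $b$ be adjacent small vertices.
\begin{itemize}
\item[(i)] If some extra edge is incident with $a$ or $b$, then $s(a,b)\ne1$.
\item[(ii)] If every extra edge is incident with $a$, $b$ or a small common neighbour of them, then $s(a,b)\notin\{1,2\}$.
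\end{itemize}
\end{claim}
\begin{proof}
Suppose not. Take the graph of Lemma~\ref{pair}, with the new edges extra, and let $H$ be a critical induced subgraph of it. The digon faces of $H_0$ are digons of $G$. So there are at most two, and if there is one then $H$ omits three edges of $F$.

In (i), the cost of $H$ is at most $\max(3+1,\,1+1+2)=4$. So $H$ contains $K_6$, and $G$ contains $K_6^-$, a contradiction. In (ii), the small common neighbours are left with degree $3$, so $H$ has no edge of $F$. Its cost is at most $2+2$, so it contains $K_6$. But it is a planar graph plus at most two edges.
\end{proof}

\begin{claim}\label{triang}
$G$ has a clean near-embedding in which every face is a disc of length $3$.
\end{claim}
\begin{proof}
Take a clean near-embedding of minimum cost, and suppose it does not have this property. We find a new edge $f=pr$ that can be drawn without creating a digon face.

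If $G_0$ is disconnected, let $f$ join two components across a face. Otherwise $G_0$ is cellular, since a projective embedding with no non-contractible cycle could be moved to the sphere at lower cost. Take a face of length at least $4$. Its boundary does not alternate between two vertices. For if it did, then $g=1$, and the other faces of the graph formed by this boundary would be digons; as there are none, $n=2$. So the boundary has a subwalk $pqr$ with $p\ne r$. Let $f$ cut off the triangle $\tau=pqr$.

No extra edge joins $p$ and $r$, or we could embed it and lower the cost. Hence no embedded edge of $G+f$ is parallel to four extra edges. Let $\Delta$ be a digon bounded by $f$ and another edge. Adding $\tau$ to $\Delta$, or removing it from $\Delta$, gives a disc of $G$ of length $3$. If this disc contains a vertex, then $\omega(\Delta)\ge2$ by Claim~\ref{disc}. If not, it is a face of $G_0$, so it does not contain $\tau$. Then $q$ lies in $\Delta$ and has only two embedded edges, whence $\omega(\Delta)\ge3$.

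By Lemma~\ref{hered}, a critical induced subgraph of $G+f$ has cost at most $4$. It is $K_6$-free by Claim~\ref{noK6-}. This contradicts the choice of $G$.
\end{proof}

Among the near-embeddings given by Claim~\ref{triang}, fix one with the largest number of ends of extra edges at small vertices.

A vertex is \emph{heavy} if it is incident with at least three extra edges. A small vertex is \emph{ordinary} if it is incident with at most one extra edge, and \emph{full} if it is incident with none. The \emph{link} of an ordinary vertex is the closed walk, of length $4$ or $5$, formed by the edges opposite to it in its faces. A \emph{free pair} consists of two distinct non-adjacent vertices of the link. The pair is \emph{light} if neither vertex is heavy. Our next goal is to show that there are no free pairs.

\begin{claim}\label{three}
Let $v$ be an ordinary vertex with link $uzwy$ or $uzwyy'$, where $\{u,w\}$ is free. Then one of the following holds, where in (a) and (b) the vertex $v$ is full, $\{u,w\}=\{h,h'\}$, and $h$ is heavy.
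\begin{itemize}
\item[(a)] Some $5$-clique $K$ avoiding $u,v,w$ has three vertices joined to $h$ by extra edges, and its other two vertices adjacent to $h'$.
\item[(b)] A walk $h'qh'vhv$ bounds a disc met by no extra edge.
\item[(c)] Two $4$-cycles $uvwq_1$ and $uvwq_2$ bound disjoint discs $\Delta_1$ and $\Delta_2$ with $z\in\Delta_1$, and exactly one extra edge meets $\Delta_1\cup\Delta_2$. If $v$ is full, this edge joins $\Delta_1$ to $\Delta_2$, and $y,y'\in\Delta_2$. Otherwise it joins $v$ to $\Delta_1$.
\end{itemize}
\end{claim}
\begin{proof}
Delete the link edge $uz$ and the edges at $v$ other than $vu$ and $vw$, and contract the path $uvw$. The result is bad by Lemma~\ref{ident}. Let $H$ be a critical induced subgraph of it. It contains the merged vertex.

If $H$ has cost at most $4$, then it contains $K_6$, and Claims~\ref{noK6-} and~\ref{create} give the clique $K$ of (a). Then $g=0$ and the fourth extra edge lies in $K$, so $v$ is full.

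Assume now that $H$ has cost at least $5$. Let $d$ be the number of digon faces of $H_0$, and $\delta$ the number of edges of $F$ not in $H$. Then $d>\delta$. Restoring the path $uvw$ turns each digon face into a disc of $G$, met only by extra edges not in $H$. This disc has length $2$, $4$ or $6$, according as it runs along no side, one side or both sides of the path.

Consider such a disc $\Delta_1$ of length $4$ on the side of $z$, bounded by $uvwq_1$. Either it contains $z$, or $z=q_1$ and the deleted edge $uz$ cuts a digon from it. So $\varphi(\Delta_1)\ge1$, and equality implies $z\in\Delta_1$.

Suppose that $v$ is full, and consider such a disc $\Delta_2$ of length $4$ on the other side. The vertices $y$ and $y'$ are distinct from each other and from $u$ and $w$. If one of them is $q_2$, then the other lies in a disc of length $3$ within $\Delta_2$. So $\varphi(\Delta_2)\ge1$, and equality implies $y,y'\in\Delta_2$.

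If one of the $d$ discs is a digon, then $\delta\ge3$. So $d=4$ and $\delta=3$, with two digons and two discs of length $4$. The digons contain all six ends of the omitted edges, contrary to $\varphi(\Delta_1)\ge1$. Hence none of the discs is a digon, and $d\le2$. If $d=2$, then $\delta=1$ and we have (c).

If $d=1$, then $\delta=0$. So $v$ is full and the disc has length $6$. Both sides of the path lie in one corner of $H_0$, so the boundary is as in (b). Removing $v$ and $h$ from the boundary gives a digon, in which only $h$ is incident with extra edges. So $h$ is heavy.
\end{proof}

\begin{claim}\label{light}
No full vertex has a light free pair.
\end{claim}
\begin{proof}
Otherwise (c) holds; we keep its notation and call its extra edge $f$. At most one of $y,y'$ is adjacent to $z$. By symmetry we may assume that $\{z,y\}$ is a light free pair. So (c) holds for this pair too, with discs $\Delta_1'\ni w$ and $\Delta_2'\ni u,y'$, and an extra edge $f'$.

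Let $zvyq$ bound $\Delta_2'$. Then $q\notin\{u,v,w\}$, and $q$ has embedded edges into both $\Delta_1$ and $\Delta_2$. So $q=q_1=q_2$. The edges from $z$ to $u,v,w,q$ cut $\Delta_1$ into discs of length $3$, which contain no vertex by Claim~\ref{disc}. Hence $z$ is an end of $f$.

The path $vyq$ cuts from $\Delta_2$ a disc of length $4$ containing $y'$. By Claim~\ref{disc}, this disc contains the other end of $f$. It avoids the boundary of $\Delta'_2$, so it lies in $\Delta'_2$. Thus $f=f'$, and $z\in\Delta_1'$. But $z$ is on the boundary of $\Delta'_1$.
\end{proof}

\begin{claim}\label{single}
A disc $\Delta$ with $\omega(\Delta)\le1$ and $\ell(\Delta)+\omega(\Delta)\le5$ contains at most one vertex.
\end{claim}
\begin{proof}
Take a counter-example whose vertex set $X$ is minimal. There is no digon within $\Delta$, so $G[X]$ is a simple plane graph, and has at most $3|X|-5$ edges. At most $3|X|+\ell(\Delta)-3+\omega(\Delta)\le3|X|+2$ edges have an end in $X$. So the degrees in $X$ sum to at most $6|X|-3$, and $X$ contains a full vertex $v$.

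Suppose that $v$ has three neighbours in $X$. Two of them are not consecutive on the link, and they are adjacent by Claim~\ref{light}. With $v$ they form an embedded triangle in $\Delta$ that surrounds a vertex, contrary to Claim~\ref{disc}.

So $m\ge3$ edges join $v$ to the boundary. They cut $\Delta$ into discs of length at least $3$, whose values of $\ell-3+\omega$ sum to at most $5-m$. By Claim~\ref{disc}, $m=3$ and $X-v$ lies in one of these discs. By minimality $X-v$ is a single vertex. It is then joined to $v$ by two edges, a contradiction.
\end{proof}

\begin{claim}\label{nofree}
No ordinary vertex has a free pair.
\end{claim}
\begin{proof}
We rule out the three outcomes of Claim~\ref{three}. In (c), Claim~\ref{single} applies to both discs. So $v$ is not full, and $z$ is the only vertex of $\Delta_1$. Then $z$ is small and is joined to $v$ by two edges, a contradiction. In (a) and (b), write the link of $v$ as $hp_1p_2p_3p_4$ with $p_2=h'$. No $p_i$ equals $h$.

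Suppose that (a) holds, and let $f$ be the extra edge in $K$. Then $h$ is the only heavy vertex. The ends of $f$ are separated by the triangle on the rest of $K$, so they are not both on the link. By Claim~\ref{light}, $p_1$ and $p_3$ are equal or adjacent in $G_0$, and so are $p_2$ and $p_4$. In the sphere this forces $p_1=p_4$.

If the two link edges at $h$ were distinct, their $2$-cycle would have $v$, $h'$ and all of $K-p_1$ on one side. No extra edge would meet the other side, which is impossible. So $h$ has just two embedded edges, and is small.

By Claim~\ref{disc}, only the face of the plane graph $K_5^-$ on $K$ that contains $h$ can contain vertices. Some end $k$ of $f$ is not on this face, and so has only three embedded edges. Hence $k$ is adjacent to $h$ and is small. Now $s(h,k)\in\{1,2\}$, and every extra edge is incident with $h$ or $k$. This contradicts Claim~\ref{smallpair}(ii).

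Suppose that (b) holds, with disc $\Delta$. One of the two corners of $\Delta$ at $v$ contains the edges $vp_3$ and $vp_4$. Call the corner at $h'$ next to it \emph{near}, and the other corner at $h'$ \emph{far}. If $p_4=q$, then $p_3$ lies in a disc of length $3$ within $\Delta$, contrary to Claim~\ref{disc}. Also $p_4\ne h'$, since $p_4$ is adjacent to $h$. So $p_4\in\Delta$.

The vertex $h'$ is not heavy, because it is not adjacent to $h$. By Claim~\ref{light} there is an edge $p_4h'$ in $\Delta$. It ends in the far corner, since otherwise $p_3$ again lies in a disc of length $3$. So $h'vhp_4$ bounds a disc within $\Delta$. This disc contains no vertex, so the edge $vp_1$ is its only chord, and $p_1=p_4$.

Apart from its edges to $h$ and $h'$ and its two edges to $v$, all edges at $p_4$ lie in the disc bounded by $h'p_4vh'q$. By Claim~\ref{single}, either this disc contains a single vertex, joined once to each corner, or it contains none and $p_3=q$. In both cases it contains only one edge at $p_4$. So $p_4$ is small and is joined to $v$ by two edges, a contradiction.
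\end{proof}

Thus any two vertices on the link of an ordinary vertex are equal or adjacent. It remains to show that this leaves no room for four small vertices.

\begin{claim}
$g=0$.
\end{claim}
\begin{proof}
If $g=1$, then $|F|\le1$, so some small vertex $v$ is full. As $G$ is $K_6$-free, the link $u_1\cdots u_5$ of $v$ has a repeated vertex, say $u_1=u_3$. The resulting $2$-cycle through $v$ is non-contractible, as there is no digon. The link edges $u_1u_2$ and $u_2u_3$ are distinct, since $u_2$ has at least four embedded edges. So $v$ and its neighbours induce either five vertices with at least $12$ edges, or four vertices with at least $9$ edges. By $(\ast)$ we get $n\le5$, a contradiction.
\end{proof}

\begin{claim}\label{twin}
Let $v$ be an ordinary vertex, and let $K$ consist of $v$ and the vertices of its link. Then $K$ is a $5$-clique, and $F$ contains a path $vtv'v''$ with $t\notin K$, $v',v''\in K$ and $v'$ small.
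\end{claim}
\begin{proof}
Suppose first that the link is $u_1u_2u_1u_4$, and let $vt$ be the extra edge at $v$. The $2$-cycle on $v$ and $u_1$ separates $u_2$ from $u_4$, so $u_2u_4$ is an extra edge. All other vertices lie in digons bounded by the two link edges at $u_2$, or by those at $u_4$. Such a digon is met by $vt$ and by both remaining extra edges. Since $n\ge6$, exactly one of these digons exists, say the one at $u_4$. Then $u_2$ has only two embedded edges, so it is incident with both remaining extra edges and is small. Now $s(v,u_2)\in\{1,2\}$, contrary to Claim~\ref{smallpair}(ii).

So a link of length $4$ is a cycle, and by planarity one of its diagonals is an extra edge. A link of length $5$ has a repeated vertex, say $u_1=u_3$. Then $u_2$ is separated from $u_4$ and $u_5$, so $u_2u_4$ and $u_2u_5$ are extra edges. In both cases $K$ is a $5$-clique, and some extra edge $v'v''$ joins link vertices $u_{i-1}$ and $u_{i+1}$.

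Making $vu_i$ extra and embedding $v'v''$ in its place gives another triangulation. By the choice of the near-embedding, one of $v',v''$ is small, say $v'$. Each of $v,v'$ has exactly one edge besides those of a $K_5$ on $K$. By Claim~\ref{smallpair}(i), these two edges go to the same vertex $t$.

If $t\in K$, then $G[K]$ has at least $12$ edges, at least two of them extra, and $(\ast)$ gives $n=5$. So $t\notin K$, the edge $vt$ is extra, and the link is a $4$-cycle. If $v't$ were embedded, then $t$ would be adjacent to both neighbours of $v'$ on this cycle, and $K\cup\{t\}$ would contain $K_6^-$. So $v't$ is extra.
\end{proof}

We call $v'$ a \emph{twin} of $v$. It is small, it is incident with two extra edges, and it has the same closed neighbourhood as $v$.

We now find a clique $Q$ of four small vertices such that every extra edge has an end in $Q$ and some $a\in Q$ has five distinct neighbours.
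\begin{itemize}
\item Suppose that no vertex is ordinary. There are at least four small vertices and at most eight ends of extra edges. So there are exactly four small vertices, and $F$ is a $4$-cycle on them. They form a clique $Q$ by Lemma~\ref{root}. Each of them has three embedded edges, which go to distinct vertices, so any of them can serve as $a$.

\item Suppose that $v$ is ordinary, and take $K,t,v',v''$ from Claim~\ref{twin}. By Claim~\ref{smallpair}(i), every small vertex of $K$ has closed neighbourhood $K\cup\{t\}$. Only $t$, $v'$ and $v''$ can be incident with two or more extra edges.

The vertex $t$ is not a twin of any ordinary vertex $x$. For then $x$ would be equal or adjacent to $v$, so $x\in K$, and $t$ would be adjacent to all of $K$. Hence every ordinary vertex has its twins in $K$, and so lies in $K$ itself. Thus all small vertices lie in $K\cup\{t\}$.

By Claim~\ref{noK6-}, $t$ has at most three neighbours in $K$. So the small vertices form a clique $Q=\{t,v,v',x\}$. By Claim~\ref{twin}, $x$ is incident with an extra edge. If it were not incident with one outside the path $vtv'v''$, then $x=v''$ would be ordinary with twin $t$, which we have excluded. So every extra edge has an end in $Q$, and we take $a=v$.
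\end{itemize}
For every $b\in Q-a$ we have $s(a,b)\le2$, and so $s(a,b)=0$ by Claim~\ref{smallpair}(ii). Hence the two neighbours of $a$ outside $Q$ are adjacent to all of $Q$. Then $G$ contains $K_6^-$, contrary to Claim~\ref{noK6-}.
\end{proof}

\end{document}
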